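\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\mathbf{P}}
\newcommand{\Et}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\up}{\uparrow}
\newcommand{\Vh}{\hat V}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Lg}[1]{(\mathrm{L}_{#1})}

\begin{document}
\title{Survival of continuous-state branching processes\\ in an arbitrary L\'evy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax
\footnotetext{\emph{AMS subject classification:} 60J80; 60K37, 60G51}
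\footnotetext{\emph{Key words and phrases:} Branching process, random environment, survival probability, Grey's condition, Wiener--Hopf factorization, ratio limit theorem}}

\begin{abstract}
We consider a continuous-state branching process whose environment is a L\'evy process $S$. The branching mechanism has finite mean and satisfies Grey's condition. Under an $r\log^2r$ moment condition, the probability of survival up to time $t$ is of the order of $\E[\exp(\inf_{s\le t}S_s)]$ for every nonzero L\'evy process. The ratio of the two quantities converges in each of the five classical regimes. For this we need no assumption on the environment, except that it is non-lattice in the weakly subcritical regime. For environments attracted to a stable law we find the necessary and sufficient moment condition in every regime. In a Brownian environment it is $r\log r$ in the critical and strongly subcritical regimes and $r\log^2r$ in the two regimes between them.
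\end{abstract}

\section{Introduction and main results}

A random environment splits the subcritical regime of a branching process into three parts. For Feller's branching diffusion in a Brownian environment, B\"oinghoff and Hutzenthaler (2012) found the exact asymptotics of the survival probability in all five resulting regimes. Their proof uses an explicit formula in terms of an exponential functional of the environment. A general branching mechanism admits no such formula, and the extensions known so far restrict both the mechanism and the environment. In this article we remove these restrictions and determine which moment conditions are needed.

We begin with the model. Let $S$ be a L\'evy process with $S_0=0$. Let $\sigma_b\ge0$, let $\mu$ be a measure on $(0,\infty)$ with $\int(r\wedge r^2)\,\mu(dr)<\infty$, and set
\[
\psi(\ld):=\frac{\sigma_b^2}{2}\ld^2+\int_0^\infty(e^{-\ld r}-1+\ld r)\,\mu(dr).
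\]
A linear term in $\psi$ can be absorbed into the drift of $S$. The branching process with mechanism $\psi$ in the environment $S$ is the nonnegative strong solution of
\begin{equation}\label{eq:SDE}
dZ_t=Z_{t-}e^{-S_{t-}}\,d(e^{S_t})+\sqrt{\sigma_b^2Z_t}\,dW_t^{(b)}+\int_0^\infty\!\!\int_0^{Z_{t-}}r\,\tilde N(dt,dr,du).
\end{equation}
Here $W^{(b)}$ is a Brownian motion, $\tilde N$ is a compensated Poisson random measure with intensity $dt\,\mu(dr)\,du$, and $S,W^{(b)},\tilde N$ are independent. The process was constructed by He, Li and Xu (2018) and by Palau and Pardo (2018). We write $\P^z$ if $Z_0=z$. Throughout we assume Grey's condition
\[
\int_1^\infty\frac{d\ld}{\psi(\ld)}<\infty .
\]
Without it $Z$ never hits zero \cite[Theorem 4.1]{HLX}.

Define $\phi(\ld):=\psi(\ld)/\ld$ and the decreasing function $g(y):=\phi(e^{-y})$. For $\gamma>0$ we consider the moment condition
\[
\Lg{\gamma}\qquad\int_1^\infty r(\log r)^\gamma\,\mu(dr)<\infty .
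\]
We have $g(y)\asymp\sigma_b^2e^{-y}+\int r\,(1\wedge re^{-y})\,\mu(dr)$. So by Fubini's theorem $\Lg\gamma$ is equivalent to $\int_1^\infty y^{\gamma-1}g(y)\,dy<\infty$. Finally let
\[
I_t:=\inf_{s\le t}S_s,\qquad M_t:=\sup_{s\le t}S_s,\qquad F(t):=\E\big[e^{I_t}\big].
\]
Our first result gives the order of the survival probability in every environment.

\begin{theorem}\label{thm:order}
Let $S$ be any L\'evy process which is not identically zero. There is a constant $C<\infty$ such that
\[
\P^z(Z_t>0)\le C(1+z)F(t)\qquad\text{for all }z>0,\ t\ge1.
\]
If $\Lg2$ holds, then there is also a constant $c>0$ such that
\[
\P^z(Z_t>0)\ge c(1\wedge z)F(t)\qquad\text{for all }z>0,\ t\ge1.
\]
\end{theorem}
\noindent
Section~\ref{sec:time} contains the proof. Corollary~\ref{c:BM} below shows that $\Lg2$ is also necessary for the lower bound to hold in all environments.

Next we turn to exact asymptotics. Let $\Phi(\theta):=\log\E[e^{\theta S_1}]$. If $\Phi(\theta)<\infty$, let $\P^{(\theta)}$ be the law with density $e^{\theta S_t-t\Phi(\theta)}$ on $\CF_t$, where $(\CF_t)$ is the usual filtration of $S$. We call $Z$
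\begin{itemize}\itemsep0pt
\item \emph{supercritical} if $S$ drifts to $+\infty$, and \emph{critical} if $S$ oscillates,
\item \emph{weakly subcritical} if $S$ oscillates under $\P^{(\theta)}$ for some $\theta\in(0,1)$,
\item \emph{intermediately subcritical} if $S$ oscillates under $\P^{(1)}$,
\item \emph{strongly subcritical} if $S$ drifts to $-\infty$ under $\P^{(1)}$.
\end{itemize}
We put $\theta=0$ in the first two regimes and $\theta=1$ in the last two, and we write $\Pt:=\P^{(\theta)}$. The process $S$ is \emph{non-lattice} if $|\E e^{i\xi S_1}|<1$ for all $\xi\ne0$.

\begin{theorem}\label{thm:limit}
Assume $\Lg2$ and that $Z$ is in one of the five regimes. In the weakly subcritical regime assume that $S$ is non-lattice. Then for every $z>0$ the limit
\begin{equation}\label{eq:limit}
\vartheta(z):=\lim_{t\to\infty}\frac{\P^z(Z_t>0)}{F(t)}
\end{equation}
exists and lies in $(0,\infty)$.
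\end{theorem}

For a given environment, $\Lg2$ may be more than is needed. The exact condition depends on the size of the fluctuations of $S$, which we describe as follows.
\begin{itemize}
\item[(A)] There are $a_t>0$ such that, under $\Pt$, $S_t/a_t$ converges in distribution to a law which charges both $(-\infty,0)$ and $(0,\infty)$.
\end{itemize}
The limit law is then strictly stable with an index $\beta\in(0,2]$. We may choose $a$ to be an increasing bijection of $[0,\infty)$, and it varies regularly with index $1/\beta$. Condition (A) implies Spitzer's condition, which states that $t^{-1}\int_0^t\Pt(S_s>0)\,ds\to\rho\in(0,1)$.

\begin{theorem}\label{thm:sharp}
In each of the following cases the limit \eqref{eq:limit} exists and is finite for all $z>0$. It is positive if the stated condition holds, and it is zero otherwise.
\begin{enumerate}\itemsep0pt
\item[(a)] $Z$ is supercritical: no condition.
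\item[(b)] $Z$ is critical and (A) holds: $\int_1^\infty g(a_t)\,a_t^{-1}\,dt<\infty$.
\item[(c)] $Z$ is intermediately subcritical, or weakly subcritical with $S$ non-lattice, and (A) holds: $\int_1^\infty g(a_t)\,dt<\infty$.
\item[(d)] $Z$ is strongly subcritical: $\Lg1$.
\end{enumerate}
Moreover, if $Z$ is critical and Spitzer's condition and $\Lg1$ hold, then the limit exists in $(0,\infty)$.
\end{theorem}
\noindent
Theorems~\ref{thm:limit} and~\ref{thm:sharp} are proved together in Section~\ref{sec:asymptotics}.

Suppose that $a_t$ is a multiple of $t^{1/\beta}$. Then the condition in (c) is $\Lg\beta$. The condition in (b) is $\Lg{\beta-1}$ if $\beta>1$, and it always holds if $\beta<1$. In a Brownian environment we obtain the following extension of Theorem~5 of \cite{BH} to all branching mechanisms.

\begin{corollary}\label{c:BM}
Let $S_t=\alpha t+\sigma_eW^{(e)}_t$ with $\sigma_e>0$. With $r(t)$ as in the table, $\P^z(Z_t>0)/r(t)$ has a finite limit as $t\to\infty$. The limit is positive if and only if the condition in the last column holds.
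\[
\begin{array}{lll}
\text{drift}&r(t)&\text{condition}\\ \hline
\alpha>0&1&\text{none}\\
\alpha=0&t^{-1/2}&\Lg1\\
-\sigma_e^2<\alpha<0\qquad&t^{-3/2}e^{-\alpha^2t/(2\sigma_e^2)}\qquad&\Lg2\\
\alpha=-\sigma_e^2&t^{-1/2}e^{-\sigma_e^2t/2}&\Lg2\\
\alpha<-\sigma_e^2&e^{(\alpha+\sigma_e^2/2)t}&\Lg1
\end{array}
\]
If $\alpha=0$, then the limit equals
\begin{equation}\label{eq:explicit}
\frac{\sqrt2}{\sqrt\pi\,\sigma_e}\int_0^\infty\frac{1-e^{-z\ld}}{\ld}\exp\Big(-\frac2{\sigma_e^2}\int_0^\ld\frac{\psi(r)}{r^2}\,dr\Big)\,d\ld .
\end{equation}
\end{corollary}
\noindent
For $\mu=0$, formula \eqref{eq:explicit} gives the constant $\frac{\sqrt2}{\sqrt\pi\sigma_e}\log(1+\sigma_e^2z/\sigma_b^2)$ of \cite{BH}.

The alternation of the conditions has a heuristic explanation. A population of size $e^y$ falls behind its conditional mean at logarithmic rate about $g(y)$. In the three middle regimes a favorable environment stays at height about $\sqrt t$ above its minimum, so the total loss is about $\int_0^tg(\sqrt s)\,ds$. In the weakly and intermediately subcritical regimes each unit of loss costs a constant factor in probability. The loss must then be bounded, which is $\Lg2$. In the critical regime it only has to be small compared with $\sqrt t$, in the sense of an integral test, and this gives $\Lg1$.

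We now compare with earlier work. Stable mechanisms $\psi(\ld)=c\ld^{1+\delta}$ again lead to exponential functionals. They were treated by Bansaye, Pardo and Smadi (2013), Palau and Pardo (2017), Palau, Pardo and Smadi (2016), Li and Xu (2018) and, for heavy-tailed environments, Xu (2021). For more general mechanisms there are three results.
\begin{itemize}\itemsep0pt
\item Bansaye, Pardo and Smadi (2021) treat the critical regime. They assume Spitzer's condition, $\Lg2$, and $\psi(\ld)\ge c\ld^{1+\delta}$ for all $\ld\ge0$, and they point out the difficulty of dropping the last assumption.
\item Cardona-Tob\'on and Pardo \cite{CP1} treat the strongly and intermediately subcritical regimes under $\Lg1$ and, in the version cited here, a further integrability condition. In the intermediate regime they also assume the power lower bound and an exponential moment of order larger than one.
\item Cardona-Tob\'on and Pardo \cite{CP2} treat the weakly subcritical regime under the same exponential moment. They assume $\psi(\ld)=\ld^{1+\delta}\ell(\ld)$ with $\ell$ slowly varying at zero and bounded from below. They expect $\Lg2$ to suffice for their conditional limit theorem.
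\end{itemize}
Our theorems need neither the power lower bound nor regular variation of $\psi$, and Theorem~\ref{thm:limit} needs neither Spitzer's condition nor any moment of $S$ beyond the one defining the regime. The supercritical case is elementary and is included for completeness.

The scheme of conditioning the environment to stay positive is due to Afanasyev et al.\ (2005, 2012) and is also used in the papers above. We add two ingredients. The quantile identity of Dassios (1996) controls unfavorable environments under Grey's condition alone. Proposition~\ref{p:occupation} bounds the time which an arbitrary L\'evy process, weighted by $e^{I_t}$, spends near its infimum. Bansaye (2009) has a related estimate for conditioned random walks with negative drift.

Some questions remain. For lattice weakly subcritical environments, and for subcritical environments outside the five regimes, we obtain only Theorem~\ref{thm:order}. We also do not determine the rate of decay when the conditions of Theorem~\ref{thm:sharp} fail.

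\section{The Laplace transform and the extinction probability}\label{sec:Laplace}

Fix $z>0$ and put $f(u):=1-e^{-zu}$ and $\chi(x):=1\wedge e^x$. The letters $c,C$ denote positive constants which may change from line to line. We write $\P_x$ if $S_0=x$, and we set
\[
\tau:=\inf\{t\ge0:S_t<0\},\qquad p_t(x):=\P_x(\tau>t),\qquad\P_*:=\int_0^\infty e^{-x}\,\P_x\,dx .
\]
Note that $F(t)=\P_*(\tau>t)$. We shall use the decomposition $S=S'+J$, where $J$ is the sum of the jumps larger than one. The processes $S'$ and $J$ are independent. The infimum and supremum of $S'$ are denoted by $I'_t$ and $M'_t$, and $M'_t$ has all exponential moments.

By \cite[Section 2 and Theorem 3.4]{HLX} we have $\E^z[e^{-\ld Z_t}\,|\,S]=\exp(-zu_{0,t}(\ld))$, where $u$ is the unique positive solution of
\begin{equation}\label{eq:u}
u_{s,t}(\ld)=\ld\exp\Big(S_t-S_s-\int_s^t\phi(u_{r,t}(\ld))\,dr\Big),\qquad s\le t.
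\end{equation}
The map $u_{s,t}$ is concave and strictly increasing, and it depends only on the increments of $S$ on $[s,t]$. Moreover $u_{r,t}=u_{r,s}\circ u_{s,t}$. Thus $U_t:=u_{0,t}(\infty)$ decreases to a limit $U_\infty$, and
\[
\P^z(Z_t>0)=\E[f(U_t)].
\]
The function $\phi$ is increasing and concave with $\phi(0)=0$. Hence $\phi(a\ld)$ lies between $(1\wedge a)\phi(\ld)$ and $(1\vee a)\phi(\ld)$. Define $v$ by $\int_v^\infty d\ld/\psi(\ld)=1$, and let $A_t:=\int_0^tg(S_s/2)\,ds$.

\begin{lemma}\label{l:path}
The following hold for every starting point $S_0$ and every $t>0$.
\begin{enumerate}\itemsep0pt
\item[(i)] $U_t\ge\exp(-S_0-\int_0^tg(S_s)\,ds)$.
\item[(ii)] If $S_s\ge2A_s$ for all $s\le t$, then $U_t\ge e^{-S_0}$.
\item[(iii)] If $S_0\ge0$, $\eps\in(0,1]$ and $u_{0,t}(\ld)\ge\eps$, then $\eps\int_0^tg(S_s)\,ds\le S_t+\log(\ld/\eps)$.
\item[(iv)] If $\int_0^t\1_{\{S_s\le a\}}ds\ge1$, then $U_t\le ve^{a-S_0}$.
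\end{enumerate}
\end{lemma}
\begin{proof}
For (i), insert $u_{r,t}(e^{-S_t})\le e^{-S_r}$ into \eqref{eq:u}. For (iii), insert $u_{r,t}(\ld)\ge u_{0,t}(\ld)e^{S_0-S_r}\ge\eps e^{-S_r}$.

For (ii), the continuous function $d(s):=S_s+\log u_{s,t}(1)$ satisfies $d(s)=d(0)+\int_0^sg(S_r-d(r))\,dr$. Suppose that $d(0)<0$. As long as $d\le A$ we have $S_r-d(r)\ge S_r/2$, and therefore $d(s)\le d(0)+A_s<A_s$. So $d(t)<A_t\le S_t$, which contradicts $d(t)=S_t$. Hence $u_{0,t}(1)\ge e^{-S_0}$.

For (iv), the function $y(s):=e^{S_s-a}u_{s,t}(\ld)$ satisfies $y'=y\,\phi(ye^{a-S_s})\ge\psi(y)\1_{\{S_s\le a\}}$. Thus $\int_{y(0)}^\infty dr/\psi(r)\ge1$, that is, $y(0)\le v$.
\end{proof}

Let $S_0=0$ and define the quantile
\[
Q_t:=\inf\Big\{a:\int_0^{t+1}\1_{\{S_s\le a\}}\,ds\ge1\Big\}.
\]
Lemma~\ref{l:path}(iv) gives $U_{t+1}\le ve^{Q_t}$. Let $R$ be a copy of $M_1$ which is independent of $S$. Theorem~1 of Dassios (1996) states that, for $t>0$, the quantile defined with ``$>1$'' in place of ``$\ge1$'' has the law of $R+I_t$. Since also $Q_0\le M_1$,
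\begin{equation}\label{eq:Dassios}
Q_t\text{ is stochastically at most }R+I_t\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{l:upper}
There is a constant $C$ such that for all $t,K\ge0$,
\[
\E[\chi(Q_t)]\le CF(t+1),\qquad\E[\chi(Q_t);I_t<-K]\le C\,\P_*(\tau>t+1,\,S_1\ge K).
\]
\end{lemma}
\begin{proof}
Let $\sigma:=\inf\{s:S_s<-K\}$. On $\{\sigma\le t\}$ we have $I_t=\inf_{[\sigma,t]}S\le-K$, and $Q_t$ is at most the corresponding quantile of the path on $[\sigma,t+1]$. The strong Markov property and \eqref{eq:Dassios} give
\[
\E[\chi(Q_t);I_t<-K]\le\E[\chi(R+I_t);I_t\le-K].
\]
Let $\tilde I_t:=\inf_{[1,t+1]}S-S_1$. Since $M_1\le M_1'+J_1$, the right-hand side is at most $\E[e^{M_1'}]\,B$, where $B:=\E[\chi(J_1+\tilde I_t);\tilde I_t\le-K]$. On the other hand, if $\tilde I_t\le-K$ and $x>-I_1'+(J_1+\tilde I_t)^-$, then $x+S$ stays positive on $[0,t+1]$ and $x+S_1\ge K$. Integrating over $x$ yields
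\[
\P_*(\tau>t+1,S_1\ge K)\ge\E[e^{I_1'}]\,B .
\]
This proves the second bound. The first follows from \eqref{eq:Dassios} and the same estimates with $K=0$.
\end{proof}

\section{The time spent near the infimum}\label{sec:time}

Let $T_q$ be an independent exponential time with rate $q$. The Wiener--Hopf factorization \cite[Chapter VI]{Bertoin} states that $I_{T_q}$ and $S_{T_q}-I_{T_q}$ are independent, that the latter has the law of $M_{T_q}$, and that for $\ld,\nu\ge0$
\[
\E\big[e^{\ld I_{T_q}-\nu(S_{T_q}-I_{T_q})}\big]=\exp\Big(\int_0^\infty\frac{e^{-qt}}t\,\E\big[e^{-\ld S_t^--\nu S_t^+}-1\big]\,dt\Big).
\]
Take the logarithmic derivative in $q$ and invert the Laplace transforms. For every measurable $\Psi\ge0$ this gives
\begin{equation}\label{eq:SB}
t\,\E[\Psi(-I_t,S_t-I_t)]=\int_0^t\E\big[\Psi\big(-I_r+(S_t-S_r)^-,\,S_r-I_r+(S_t-S_r)^+\big)\big]\,dr .
\end{equation}

We combine this identity with a concentration bound which is stable under reweighting.

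\begin{lemma}\label{l:AC}
Assume that $S$ is not deterministic and let $L\ge0$. There is a constant $C$ such that
\[
\E\big[\varphi(S_{s+s'});\,S_s\in[y,y+1]\big]\le\frac C{\sqrt{s\wedge s'}}\,\E[\varphi(S_{s+s'})]
\]
for all $s,s'>0$, all $y\in\R$ and all bounded $\varphi>0$ such that $\log\varphi$ is $L$-Lipschitz.
\end{lemma}
\begin{proof}
Put $\ell=s+s'$. If $S$ has a Gaussian part, condition on its value at time $\ell$ and on the rest of $S$. Then $S_s$ is Gaussian with variance at least $c(s\wedge s')$, and the claim follows.

Otherwise let $\Pi$ be the L\'evy measure of $S$ and choose $D=\{\delta\le|x|\le1/\delta\}$ with $\Pi(D)>0$. Let $n$ be the number of jumps with size in $D$ up to time $\ell$. Condition on $n$, on the sizes of these jumps and on the rest of $S$. This fixes $S_\ell$, and each of the $n$ jumps falls into $[0,s]$ independently with probability $s/\ell$. By the Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov}, the conditional probability of $\{S_s\in[y,y+1]\}$ is at most
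\[
C\Big(1+n\,\frac{s\wedge s'}\ell\Big)^{-1/2}\le C\Big(\frac{\ell}{(n+1)(s\wedge s')}\Big)^{1/2}.
\]
Let $\eta$ be an independent variable with law $\Pi(\cdot\cap D)/\Pi(D)$. The Mecke formula gives
\[
\ell\,\Pi(D)\,\E\Big[\frac{\varphi(S_\ell)}{n+1}\Big]\le e^{L/\delta}\ell\,\Pi(D)\,\E\Big[\frac{\varphi(S_\ell+\eta)}{n+1}\Big]\le e^{L/\delta}\,\E[\varphi(S_\ell)].
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

We also need the elementary bound
\begin{equation}\label{eq:int}
\int_{r\vee T}^\ell\frac{ds}{s\sqrt{(s-r)\wedge(\ell-s)}}\le\frac9{\sqrt T},\qquad r\ge0,\ T>0,\ \ell\ge r\vee T .
\end{equation}
Indeed, the term with $s-r$ contributes at most $\int_0^\infty(T\vee u)^{-1}u^{-1/2}\,du=4/\sqrt T$. The term with $\ell-s$ contributes at most $2/\sqrt T$ on $s\le\ell/2$ and at most $3/\sqrt T$ on $s>\ell/2$.

For $y>0$ define
\begin{gather*}
N_t(y):=\int_0^t\1_{\{S_s-I_t<y\}}\,ds,\qquad\Gamma(y):=\sup_{t>0}\frac{\E[e^{I_t}N_t(y)]}{F(t)},\\
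\CE_s:=\{-I_s\le y,\ S_s-I_s\le y\},\qquad k(s):=\E[\chi(S_s);\CE_s].
\end{gather*}

\begin{proposition}\label{p:occupation}
We have $\E[e^{I_t}N_t(y)]\le(k*F)(t)$. If $S$ is not identically zero, then $\Gamma(y)\le Cy^2$ for all $y\ge1$.
\end{proposition}
\begin{proof}
Split the path at time $s$, and let $\tilde I$ be the infimum of the increments after $s$. Then $I_t=I_s+\min(0,S_s-I_s+\tilde I)$. Moreover $S_s-I_t\le y$ holds if and only if $S_s-I_s\le y$ and $-\tilde I\le y$. Replace $s$ and $t-s$ by independent copies of $T_q$. Then $I_s$, $S_s-I_s$ and $\tilde I$ become independent, and $(\tilde I,S_s-I_s)$ has the law of $(I_{T_q},S_{T_q}-I_{T_q})$. So $t\mapsto\E[e^{I_t}\int_0^t\1_{\{S_s-I_t\le y\}}ds]$ has the same Laplace transform as $k*F$. This proves the first claim for almost all $t$. It extends to all $t$ by Fatou's lemma, because $k*F$ is continuous and $I$ has no fixed discontinuities.

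If $S_t=\alpha t$ with $\alpha\ne0$, then $N_t(y)\le y/|\alpha|$. So assume that $S$ is not deterministic. For $s\le\ell$ put
\[
m(\ell):=\E[\chi(S_\ell)],\qquad H(s,\ell):=\E[\chi(S_\ell);\CE_s],\qquad G(\ell):=\int_0^\ell H(s,\ell)\,ds .
\]
Apply \eqref{eq:SB} at time $s$ with $\Psi(a,b)=\1_{\{a,b\le y\}}\E[\chi(b-a+S_{\ell-s})]$. We obtain
\begin{equation}\label{eq:H}
sH(s,\ell)\le\int_0^s\E\big[\chi(S_\ell);\,\CE_r,\,|S_s-S_r|\le y\big]\,dr .
\end{equation}
Conditioning on $\CF_r$ and using Lemma~\ref{l:AC}, we bound the integrand by $Cy\,H(r,\ell)/\sqrt{(s-r)\wedge(\ell-s)}$. For $s\le T$ we use $H(s,\ell)\le m(\ell)$ instead. Then \eqref{eq:int} gives
\[
G(\ell)\le Tm(\ell)+9CyT^{-1/2}G(\ell).
\]
The choice $T=(18Cy)^2$ shows that $G\le C'y^2m$.

Taking $s=\ell$ in \eqref{eq:H} gives $\ell k(\ell)\le G(\ell)$. The inequality $\chi(a)\chi(b)\le\chi(a+b)$ gives $k*m\le G$. Finally, \eqref{eq:SB} with $\Psi(a,b)=e^{-a}$ reads $tF(t)=(m*F)(t)$. Therefore
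\[
t\,(k*F)(t)=\int_0^tsk(s)F(t-s)\,ds+(k*m*F)(t)\le2(G*F)(t)\le2C'y^2\,tF(t).\qedhere
\]
\end{proof}

We have $\int_0^tg(S_s-I_t)\,ds=\int_0^\infty N_t(y)|g'(y)|\,dy$. This suggests the condition
\begin{equation}\label{eq:O}
\int_0^\infty\Gamma(y)\,|g'(y)|\,dy<\infty ,\tag{O}
\end{equation}
which follows from $\Lg2$ by Proposition~\ref{p:occupation}. For later use we note that \eqref{eq:O} implies
\begin{equation}\label{eq:Otail}
\lim_{y\to\infty}\sup_{t>0}\frac1{F(t)}\,\E\Big[e^{I_t}\int_0^tg(S_s-I_t)\1_{\{S_s-I_t\ge y\}}\,ds\Big]=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound follows from $f(U_{t+1})\le(1+zv)\chi(Q_t)$ and Lemma~\ref{l:upper}. For the lower bound, apply Lemma~\ref{l:path}(i) to the path $S-I_t$. Note that $f(u)\ge(1-e^{-z})u$ for $u\le1$. Jensen's inequality for the probability measure $e^{I_t}\P/F(t)$ then gives
\begin{equation}\label{eq:lower}
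\P^z(Z_t>0)\ge(1-e^{-z})\,\E\Big[e^{I_t-\int_0^tg(S_s-I_t)ds}\Big]\ge(1-e^{-z})F(t)\exp\Big(-\int_0^\infty\Gamma(y)|g'(y)|\,dy\Big).
\end{equation}
The last factor is positive under \eqref{eq:O}.
\end{proof}

\section{The environment conditioned to stay positive}\label{sec:cond}

In this section $S$ oscillates under $\P$. Later we apply the results to $S$ or $-S$ under $\Pt$. A hat refers to the dual process $-S$.

We recall some standard facts from \cite[Chapter VI]{Bertoin} and \cite{CD}. For compound Poisson processes they reduce to the random walk identities in \cite[Chapters XII and XVIII]{Feller}. We have
\[
\P(-I_{T_q}\in dx)=\kappa(q)V_q(dx),\qquad\P(M_{T_q}\in dx)=\hat\kappa(q)\Vh_q(dx),\qquad\kappa(q)\hat\kappa(q)=q,
\]
where $\kappa(0+)=\hat\kappa(0+)=0$. As $q\downarrow0$, the measures $V_q$ and $\Vh_q$ increase to the renewal measures $V$ and $\Vh$ of the ladder heights. We write $V(x):=V([0,x])$, with $V(x)=0$ for $x<0$. This function is unbounded and positive on $(0,\infty)$. It satisfies $V([x,x+y])\le V(y)$, so it is subadditive. For $x\ge0$ and $\varphi\ge0$,
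\begin{gather}
\P(I_t\ge-x)\le2V(x)\kappa(1/t),\qquad\E_x[V(S_t);\tau>t]=V(x),\label{eq:harm}\\
\E_x\int_0^\tau\varphi(S_t)\,dt=\int_{[0,x]}V(da)\int_{[0,\infty)}\Vh(db)\,\varphi(x-a+b).\label{eq:Green}
\end{gather}
If $V(x)>0$, let $\P_x^\up$ be the law with density $V(S_t)\1_{\{\tau>t\}}/V(x)$ with respect to $\P_x$ on $\CF_t$. Distinguishing the cases $x\ge y$ and $x<y$ in \eqref{eq:Green}, we get
\begin{equation}\label{eq:occ}
\E_x\int_0^\tau\1_{\{S_t\le y\}}\,dt\le V(y)\Vh(y),\qquad\E_x^\up\int_0^\infty\1_{\{S_t\le y\}}\,dt\le V(y)\Vh(y).
\end{equation}
Subadditivity and \eqref{eq:harm} also give, for $y\ge0$,
\begin{equation}\label{eq:shift}
\E_x[V(S_n-y);\tau>n]\ge V(x)-V(y)p_n(x)\longrightarrow V(x)\qquad\text{as }n\to\infty .
\end{equation}

\subsection{Ratio limit theorems}

The first lemma holds for every oscillating process. Its proof develops an argument of Bertoin and Doney (1994) for random walks. Put $p(t):=p_t(1)/V(1)$.

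\begin{lemma}\label{l:ratio}
Let $x>0$ and $n,y\ge0$. The following hold as $t\to\infty$.
\begin{enumerate}\itemsep0pt
\item[(i)] $p_{t+n}(y)/p(t)\to V(y)$.
\item[(ii)] $\E_x[\xi\,|\,\tau>t]\to\E_x^\up[\xi]$ for bounded $\CF_n$-measurable $\xi$, and $\lim_{n}\limsup_t\P_x(\inf_{[n,t]}S<y\,|\,\tau>t)=0$.
\item[(iii)] $p_t(y)\le Ce^{y/2}p(t)$, and $p_t(x+M_n)/p(t)\to V(x+M_n)$ in $L^1(\P)$.
\item[(iv)] $F(t)\sim p(t)\int_0^\infty e^{-a}V(a)\,da$, and $S_1$ is tight under $\P_*(\cdot\,|\,\tau>t)$.
\item[(v)] If \eqref{eq:O} holds, then $\lim_n\limsup_t\P_x(\int_n^tg(S_s)\,ds>\eps\,|\,\tau>t)=0$ for all $\eps>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\sigma_0=0$ and $\sigma_{j+1}:=\inf\{t\ge\sigma_j:S_t<S_{\sigma_j}-x\}$. Decompose according to the interval $[\sigma_j,\sigma_{j+1})$ which contains $t$, respectively $T_q$. This gives
\[
p_t(y+x)\ge p_t(x)\sum_j\P(\sigma_j\le t,\,S_{\sigma_j}\ge-y),\qquad V_q(y)\le V_q(x)\sum_j\P(S_{\sigma_j}\ge-y).
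\]
Hence $\liminf_tp_t(y+x)/p_t(x)\ge V(y)/V(x)$. For $s\ge n$ we have $p_{t+n}(y)\ge\E_y[p_t(S_s);\tau>s]$. Apply Fatou's lemma and then \eqref{eq:shift} with $s\to\infty$ to get
\[
\liminf_{t\to\infty}p_{t+n}(y)/p_t(x)\ge V(y)/V(x).
\]
For $y>0$ the matching upper bound follows by exchanging $x$ and $y$ with $n=0$. For $y=0$ it follows from the right-continuity of $V$.

(ii) By (i), \eqref{eq:harm} and Scheff\'e's lemma, $p_t(S_n)\1_{\{\tau>n\}}/p(t)$ converges to $V(S_n)\1_{\{\tau>n\}}$ in $L^1(\P_x)$. This proves the first claim. Fatou's lemma gives
\[
\liminf_t\P_x\Big(\tau>t,\ \inf_{[n,t]}S\ge y\Big)\Big/p(t)\ge\E_x[V(S_n-y);\tau>n],
\]
and the second claim follows from \eqref{eq:shift}.

(iii) Choose $q$ with $\P(M_{T_q}>1)\ge e^{-1/2}$. By the strong Markov property, $\P(M_{T_q}>y)\ge e^{-(y+1)/2}$. The probability that $S$ exceeds $y-1$ before it drops below $-1$ is at least $\P(I_{T_q}\ge-1)\P(M_{T_q}>y)$. Hence
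\[
p_t(a+y)\le Ce^{y/2}p_t(a+1)\qquad\text{for all }a,y,t\ge0 .
\]
In particular $p_t(x+M_n)\le Ce^{(x+M_n')/2}p_t(J_n+1)$, and the two factors are independent. Choose $x_0$ with $\P(I_n'\ge2-x_0)>0$. This event is independent of $J$, and on it $p_t(J_n+1)\le p_t(x_0+S_n)\1_{\{x_0+I_n>0\}}$. So $p_t(J_n+1)/p(t)$ is uniformly integrable as $t\to\infty$, by the proof of (ii). The claim follows.

(iv) This follows from (i)--(iii) by dominated convergence.

(v) By (iv), the law of the increments under $\P_x(\cdot\,|\,\tau>t)$ is bounded by a constant multiple of $e^{I_t}\P/F(t)$. On $\{\tau>t,\ \inf_{[n,t]}S\ge x+y\}$ we have $S_s\ge S_s-I_t\ge y$ for $s\in[n,t]$. Now use (ii) and \eqref{eq:Otail}.
\end{proof}

The weakly subcritical regime requires local results. The next lemma is a version of the ratio limit theorem of Stone (1967).

\begin{lemma}\label{l:Stone}
Let $S$ be non-lattice with $\E S_1=0$. Let $\varphi(x):=\min(e^{\ld x},e^{-\nu x})$ with $\ld,\nu>0$. Then for every $s\ge0$,
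\[
\E[\varphi(S_{t+s})]\sim\Big(\frac1\ld+\frac1\nu\Big)\E\big[e^{-2|S_t|}\big]\qquad\text{as }t\to\infty .
\]
\end{lemma}
\begin{proof}
Let $\mathbb G$ be the set of $y\in\R$ with the following property. For every $\eps>0$ there is a $\delta>0$ such that, for all large $t$ and all $x\in\R$,
\[
\E[\varphi(x\pm y+S_t)]\le e^\eps\,\E[\varphi(x+S_t)]+e^{-\delta t}.
\]
Since $\log\varphi$ is Lipschitz, $\mathbb G$ is a closed group. Let $y\ne0$ lie in the support of $\Pi$ and let $D$ be a small neighborhood of $y$. Let $n_t$ count the jumps with size in $D$, and let $\eta$ be as in Lemma~\ref{l:AC}. The Mecke formula gives
\[
\E[\varphi(x+\eta+S_t)]=\E\Big[\varphi(x+S_t)\frac{n_t}{t\,\Pi(D)}\Big].
\]
Chernoff's bound for $n_t$ then shows that $y\in\mathbb G$. If $S$ has a Gaussian part $\sigma W$, adding $y$ to $S_t$ amounts to the density $\exp(yW_t/(\sigma t)-y^2/(2\sigma^2t))$. This density is close to one outside an exponentially unlikely event, so $\mathbb G=\R$. As $S$ is non-lattice, $\mathbb G=\R$ in all cases.

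Jensen's inequality and $\E|S_t|=o(t)$ give $\E[\varphi(S_t)]=e^{-o(t)}$. Hence $\E[\varphi(y+S_t)]/\E[\varphi(S_t)]\to1$. Iterating the defining inequality with step one shows that this ratio is at most $C_\eps e^{\eps|y|}$ for all $y$ and all large $t$. The same holds for $\varphi_0(x):=e^{-2|x|}$. Take expectations in
\[
\int\varphi_0(y)\varphi(S_t+y)\,dy=\int\varphi(y)\varphi_0(S_t-y)\,dy .
\]
Dominated convergence proves the claim for $s=0$.

Let $s>0$ and choose $K$ with $\P(|S_s|>K)\le\eps$. By the above,
\[
\E[\varphi(S_{t+s});|S_{t+s}-S_t|\le K]\sim\P(|S_s|\le K)\,\E[\varphi(S_t)].
\]
Consider $\lfloor t/s\rfloor$ disjoint increments of length $s$ in $[0,t+s]$. By exchangeability, the indicator of $\{|S_{t+s}-S_t|>K\}$ may be replaced by the fraction of these increments whose modulus exceeds $K$. So the remaining part of $\E[\varphi(S_{t+s})]$ is at most $2\eps\,\E[\varphi(S_{t+s})]+e^{-\delta t}$. Let $\eps\to0$.
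\end{proof}

Results like the following were proved under moment, attraction or subexponentiality assumptions by Hirano (2001), Afanasyev et al.\ (2012) and Denisov and Shneer (2013). Lemma~\ref{l:AC} takes the place of those assumptions.

\begin{lemma}\label{l:local}
Let $S$ be non-lattice with $\E S_1=0$ and put $b(t):=\E[e^{-2|S_t|}]/t$. Then $b(t+s)\sim b(t)$, and for $\ld,\nu>0$
\begin{equation}\label{eq:local}
\frac{\E[e^{\ld I_t-\nu(S_t-I_t)}]}{b(t)}\longrightarrow(\ld+\nu)\int_0^\infty e^{-\ld x}V(x)\,dx\int_0^\infty e^{-\nu y}\Vh(y)\,dy .
\end{equation}
If $x>0$ is a continuity point of $V$, then the measures $e^{-\nu y}\,\P_x(S_t\in dy,\tau>t)/b(t)$ converge weakly to $V(x)e^{-\nu y}\Vh(y)\,dy$.
\end{lemma}
\begin{proof}
Let $\varphi$ be as in Lemma~\ref{l:Stone}. Put $m(t):=\E[\varphi(S_t)]$, and let $\tilde F(t)$ be the expectation in \eqref{eq:local}. Lemma~\ref{l:Stone} gives $b(t+s)\sim b(t)$ and $m(s)\le C\,\E[e^{-|S_s|}\varphi(S_s)]$ for all $s$. Since $\varphi(x)\varphi(y)\le\varphi(x+y)$, Lemma~\ref{l:AC} implies
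\[
m(s)m(s')\le C\,\E\big[e^{-|S_s|}\varphi(S_{s+s'})\big]\le\frac{C\,m(s+s')}{\sqrt{s\wedge s'}} .
\]
By \eqref{eq:SB} we have $t\tilde F=m*\tilde F$. So the locally bounded function $\Theta(t):=t\tilde F(t)/m(t)$ satisfies, by \eqref{eq:int},
\[
0\le\Theta(t)-\int_0^T\tilde F(s)\frac{m(t-s)}{m(t)}\,ds\le\frac C{\sqrt T}\sup_{s\le t}\Theta(s),\qquad t\ge T .
\]
The integrand is at most $1/m(s)$ and tends to $\tilde F(s)$ as $t\to\infty$. Taking $T$ large shows that $\Theta$ is bounded. It then follows that
\[
\Theta(t)\to\int_0^\infty\tilde F(s)\,ds=\int e^{-\ld x}\,V(dx)\int e^{-\nu y}\,\Vh(dy).
\]
Together with Lemma~\ref{l:Stone} this is \eqref{eq:local}.

The nondecreasing function $x\mapsto\E[e^{-\nu S_t};I_t\ge-x]$ has Laplace transform $\tilde F(t)/(\ld+\nu)$ at the point $\ld+\nu$. The extended continuity theorem \cite[Section XIII.1]{Feller} gives
\[
\E_x[e^{-\nu S_t};\tau>t]/b(t)\to V(x)\int_0^\infty e^{-\nu y}\Vh(y)\,dy
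\]
at continuity points $x$ of $V$. As $\nu>0$ is arbitrary, the weak convergence follows.
\end{proof}

\subsection{Regularly varying fluctuations}

Under Spitzer's condition, $\kappa$ varies regularly at zero with index $1-\rho$ \cite[Section VI.3]{Bertoin}. The next lemma is an analogue of Lemma~2.5 in \cite{AGKV}.

\begin{lemma}\label{l:stop}
Assume Spitzer's condition. Then $p(t)\sim c\,\kappa(1/t)$, and $\P_x(\sigma>t\,|\,\tau>t)\to\P_x^\up(\sigma=\infty)$ for every $x>0$ and every stopping time $\sigma$.
\end{lemma}
\begin{proof}
By the strong Markov property and monotone convergence, as $q\downarrow0$,
\[
\frac{\P_x(\sigma\wedge\tau>T_q)}{\kappa(q)}=V_q(x)-\E_x[e^{-q\sigma}V_q(S_\sigma);\sigma<\tau]\longrightarrow V(x)\P_x^\up(\sigma=\infty).
\]
Apply Karamata's Tauberian theorem and the monotone density theorem, once for $\sigma$ and once for the stopping time $\infty$.
\end{proof}

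Under (A), the processes $(S_{st}/a_t)_{s\ge0}$ converge to a stable process. The local limit theorems of Gnedenko and Stone \cite{Stone} provide an $h>0$ such that
\[
a_t\P(S_t\in[y,y+h))-h\,\mathfrak s(y/a_t)\to0\qquad\text{uniformly in }y.
\]
Here $\mathfrak s>0$ is the stable density, and any $h$ will do in the non-lattice case. The statement for integer $t$ extends to real $t$ by convolution.

\begin{lemma}\label{l:A}
Assume (A) and let $x>0$.
\begin{enumerate}\itemsep0pt
\item[(i)] For $t\ge1$ we have $V(a_t)\kappa(1/t)\asymp1$ and
\begin{equation}\label{eq:scale}
\sup_y\P(S_t\in[y,y+1])\le C/a_t,\qquad V(a_t)\Vh(a_t)\le Ct .
\end{equation}
\item[(ii)] If $\sigma$ is a stopping time with $\P_x^\up(\sigma=\infty)>0$, then there are $L,c>0$ such that for large $t$,
\[
\P_x(\sigma\wedge\tau>t,\ M_t\le La_t,\ S_t\ge a_t/L)\ge c\,\kappa(1/t).
\]
\item[(iii)] If $\int_1^\infty g(a_t)\,dt=\infty$, then $\int_0^\infty g(S_t)\,dt=\infty$ almost surely under $\P_x^\up$.
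\item[(iv)] There are $h,c>0$ such that $V(y+d)-V(y)\ge c(d-h)V(y')/y'$ whenever $y,d\ge0$ and $y'\ge y+d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first bound in \eqref{eq:scale} is contained in the local limit theorem. For large $t$, the process started anywhere in $[0,2a_t]$ becomes negative within time $t$ with probability at least $c$. So its expected time in $[0,2a_t]$ before $\tau$ is at most $t/c$. By \eqref{eq:Green} with $x=a_t$, this time is at least $V(a_t)\Vh(a_t)$. Next, $\P(I_t\ge-a_t)\ge c$ and \eqref{eq:harm} give $V(a_t)\kappa(1/t)\ge c$. Likewise $\Vh(a_t)\hat\kappa(1/t)\ge c$. The product of these two quantities is bounded, so each of them is bounded.

(ii) Lemma~\ref{l:stop} gives $\P_x(\sigma\wedge\tau>t)\ge c\,\kappa(1/t)$. Splitting at time $t/2$ and using \eqref{eq:scale}, we get
\[
\P_x(\tau>t,\,S_t<a_t/L)\le C\kappa(1/t)(1/L+1/a_t).
\]
For $\ell\ge1$, the strong Markov property at the first passage above $a_{\ell t}$ gives
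\[
\P_x(\tau>t,\,M_t>a_{\ell t})\,p_{\ell t}(a_{\ell t})\le p_{\ell t}(x)\le C\kappa(1/(\ell t)).
\]
Here $p_{\ell t}(a_{\ell t})\ge c$. Choose $\ell$ and then $L$ large.

(iii) Otherwise (ii) applies to $\sigma:=\inf\{t:\int_0^tg(S_s)\,ds>K\}$ for some $K$. By (i), for large $t$,
\[
\P_x^\up(\sigma>t,\,S_t\le La_t)\ge c\,V(a_t/L)\kappa(1/t)\ge c'.
\]
Hence $K\ge\E_x^\up\int_0^\sigma g(S_t)\,dt\ge c'\int_{t_0}^\infty g(La_t)\,dt$. The last integral is infinite by the regular variation of $a$, a contradiction.

(iv) Let $h$ be as in the local limit theorem and let $w\in[0,a_s]$. Split the event $\{I_s<-La_s,\ S_s\in[w,w+h)\}$ according to the half of $[0,s]$ in which the path drops below $-La_s$, and apply \eqref{eq:scale} to the other half. Its probability is at most
\[
\frac C{a_s}\big(\P(I_{s/2}<-La_s)+\P(M_{s/2}>La_s)\big).
\]
So for a large fixed $L$ and all large $s$ we have $\P(I_s\ge-La_s,\,S_s\in[w,w+h))\ge c/a_s$.

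Put $y=La_s$ and $q=1/s$. On $\{T_q>s\}$ we have $I_{T_q}=\min(I_s,S_s+\tilde I)$, where $\tilde I$ is an independent copy of $I_{T_q}$. The limit law of $-\tilde I/a_s$ has full support in $[0,\infty)$ by scaling. Thus $\P(-\tilde I\in[y+h,y+a_s])\ge c$. Using the previous bound with $w=-\tilde I-y-h$, and then (i), we obtain
\[
V(y+h)-V(y)\ge\frac{\P(-I_{T_q}\in(y,y+h])}{\kappa(q)}\ge\frac c{a_s\kappa(1/s)}\ge c\,\frac{V(y)}y
\]
for all large $y$. After enlarging $h$, we have $V(y+h)-V(y)\ge cV(y+1)/(y+1)$ for all $y\ge0$. Subadditivity gives $V(y)/y\ge V(y')/(2y')$ for $y\le y'$. Now add up $\lfloor d/h\rfloor$ increments.
\end{proof}

By Lemma~\ref{l:AC} with $\varphi=1$ and by subadditivity, \eqref{eq:scale} holds with $a_t=\sqrt t$ for every oscillating process.

\section{Asymptotic behavior of the survival probability}\label{sec:asymptotics}

In this section $V$, $\Vh$ and $b$ refer to $\Pt$.

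\subsection{General results}

We first record the behavior of $\tilde F(t):=e^{-t\Phi(\theta)}F(t)$ in the subcritical regimes. There $\Et S_1^-<\infty$. So $\Et S_1=0$ if $S$ oscillates under $\Pt$, and $\Et S_1\in(-\infty,0)$ in the strongly subcritical regime. In the non-lattice weakly subcritical regime, Lemma~\ref{l:local} gives
\begin{equation}\label{eq:Fweak}
\tilde F(t)=\Et\big[e^{(1-\theta)I_t-\theta(S_t-I_t)}\big]\sim c_1c_2\,b(t),
\end{equation}
where $c_1:=\int_0^\infty e^{-(1-\theta)x}V(x)\,dx$ and $c_2:=\int_0^\infty e^{-\theta y}\Vh(y)\,dy$. Under (A) we have $b(t)\sim\mathfrak s(0)/(ta_t)$. If $\theta=1$, time reversal gives
\begin{equation}\label{eq:Fone}
\tilde F(t)=\Et[e^{I_t-S_t}]=\Et[e^{-M_t}].
\end{equation}
It also shows that $\Gamma$ is the same function for $S$ under $\P$ and for $-S$ under $\Pt$.

\begin{lemma}\label{l:OA}
In the setting of Theorem~\ref{thm:sharp}(c), the condition $\int_1^\infty g(a_t)\,dt<\infty$ implies \eqref{eq:O}.
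\end{lemma}
\begin{proof}
Let $y\ge1$ and
\[
\tilde k(s):=e^{-s\Phi(\theta)}k(s)=\Et[e^{-\theta S_s}\chi(S_s);\CE_s]\le\Pt(\CE_s).
\]
By Proposition~\ref{p:occupation}, $\Gamma(y)\le\sup_t(\tilde k*\tilde F)(t)/\tilde F(t)$. The Wiener--Hopf factorization gives $\int_0^\infty\Pt(\CE_s)\,ds=V(y)\Vh(y)$, and $\tilde F$ varies regularly. So the part $s\le t/2$ of $\int_0^t\tilde k(s)\tilde F(t-s)\,ds$ is at most $CV(y)\Vh(y)\tilde F(t)$.

Apply \eqref{eq:harm} to the first third of $[0,s]$, and its dual to the reversed last third. This gives $\tilde k(s)\le CV(y)\Vh(y)/s$. If $\theta=1$, then $\tilde F$ has index $-\rho>-1$ by Lemmas~\ref{l:ratio} and~\ref{l:stop}, so that $\int_0^t\tilde F\le Ct\tilde F(t)$. If $\theta<1$, then $e^{-\theta x}\chi(x)$ decays exponentially in both directions, and the middle third contributes a further factor $C/a_s$ by \eqref{eq:scale}. In this case $\tilde F(t)\asymp1/(ta_t)$ is integrable. In both cases the part $s>t/2$ is at most $CV(y)\Vh(y)\tilde F(t)$ for large $t$. Bounded $t$ are covered by $N_t(y)\le t$.

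Thus $\Gamma(y)\le CV(y)\Vh(y)\le C(1+a^{-1}(y))$. Finally, $\int_0^\infty a^{-1}(y)|g'(y)|\,dy=\int_0^\infty g(a_t)\,dt$.
\end{proof}

\subsection{The supercritical regime}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:sharp} in the supercritical case]
We have $F(t)\to\E[e^{I_\infty}]>0$ and $\P^z(Z_t>0)\to\E[f(U_\infty)]$. A L\'evy process which drifts to $+\infty$ satisfies $\liminf_tS_t/t>0$ almost surely \cite[Theorem 7.2]{Kyp}. Since $g(\infty)=0$, we have $A_t=o(t)$. So there is a random $x\ge0$ with $x+S_t\ge2A_t$ for all $t$. Lemma~\ref{l:path}(ii) applies to the path $x+S$ and gives $U_\infty\ge e^{-x}>0$.
\end{proof}

\subsection{The critical regime}

Let $\pi_t(y):=\P(U_t>e^{-y})$. Denote the lower and upper limits of $\pi_t(y)/p(t)$ by $\underline h(y)$ and $\overline h(y)$. On $\{U_n>e^{-y}\}$ define $Y_n$ by $u_{0,n}(e^{-Y_n})=e^{-y}$. Then $Y_n\le y+S_n$, and the flow property gives
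\begin{equation}\label{eq:Markov}
\pi_{n+t}(y)=\E[\pi_t(Y_n);U_n>e^{-y}].
\end{equation}

\begin{lemma}\label{l:sandwich}
Assume that $\liminf_{y\to\infty}\underline h(y)/V(y)\ge1$. Then $\underline h=\overline h=:h$ and $h(y)=\E[h(Y_n);U_n>e^{-y}]$. Moreover,
\[
\lim_{t\to\infty}\frac{\P^z(Z_t>0)}{p(t)}=\int_0^\infty ze^{-z\ld}h(-\log\ld)\,d\ld\in(0,\infty).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Dassios} we have $\pi_{t+1}(y)\le\E[p_t(y+\log v+R)]$. Lemma~\ref{l:ratio}(iii) then gives
\begin{equation}\label{eq:hbar}
\overline h(y)\le\E[V(y+\log v+R)]\le V(y)+C .
\end{equation}
It also shows that $\pi_{t+1}(Y_n)/p(t)$ is uniformly integrable as $t\to\infty$, because
\[
\pi_{t+1}(Y_n)\le\E\big[p_t(1+|y+\log v|+M_{n+1})\,\big|\,\CF_n\big].
\]
So Fatou's lemma applies to \eqref{eq:Markov} in both directions:
\[
\underline h(y)\ge\E[\underline h(Y_n);U_n>e^{-y}],\qquad\overline h(y)\le\E[\overline h(Y_n);U_n>e^{-y}].
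\]
By \eqref{eq:hbar} and the assumption, $\overline h-\underline h\le\eps\underline h+C_\eps$ for every $\eps>0$. Therefore
\[
\overline h(y)-\underline h(y)\le\eps\underline h(y)+C_\eps\pi_n(y).
\]
Let $n\to\infty$ and then $\eps\to0$. The last claim follows from $\P^z(Z_t>0)=\int_0^\infty ze^{-z\ld}\pi_t(-\log\ld)\,d\ld$ by dominated convergence, since $\pi_{t+1}(y)\le Ce^{y^+/2}p(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit} in the critical case]
By \eqref{eq:occ} and $\Lg2$ we have $\sup_x\E_x^\up\int_0^\infty g(S_s)\,ds\le C$. Lemma~\ref{l:path}(i) and Lemma~\ref{l:ratio}(ii),(v) give
\[
\underline h(x+K+1)\ge V(x)\liminf_t\P_x\Big(\int_0^tg(S_s)\,ds<K+1\,\Big|\,\tau>t\Big)\ge V(x)\Big(1-\frac CK\Big).
\]
Since $V(x+K+1)/V(x)\to1$ as $x\to\infty$, Lemma~\ref{l:sandwich} applies. Lemma~\ref{l:ratio}(iv) allows us to replace $p$ by $F$.
\end{proof}

Under the weaker conditions of Theorem~\ref{thm:sharp}, the functional $A_t$ may diverge. We show that it nevertheless stays below the path.

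\begin{lemma}\label{l:suff}
Let $a$ be an increasing bijection of $[0,\infty)$ which varies regularly with positive index and satisfies \eqref{eq:scale}. Assume that $\int_1^\infty g(a_t)a_t^{-1}dt<\infty$. Then $\sigma:=\inf\{t:S_t<2A_t\}$ satisfies $\P_x^\up(\sigma<\infty)\to0$ as $x\to\infty$.
\end{lemma}
\begin{proof}
Put $\Lambda(t):=1+\int_0^tg(a_s)\,ds$. By \eqref{eq:occ} and \eqref{eq:scale}, the expected time in $[0,2y]$ up to time $s$ is at most $C(1+s\wedge a^{-1}(y))$. This holds for the killed and for the conditioned process, from every starting point. Integrating against $|g'(y)|\,dy$ gives $\E_x[A_{s\wedge\tau}]\le C\Lambda(s)$ and $\E_x^\up[A_s]\le C\Lambda(s)$, uniformly in $x$. By Khasminskii's lemma, both $\P_x(A_{s\wedge\tau}\ge r)$ and $\P_x^\up(A_s\ge r)$ are then at most $2e^{-cr/\Lambda(s)}$. The Markov property at time $s$ and \eqref{eq:harm} yield
\begin{align}
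\P_x(\tau>2s,\,A_{2s}\ge r)&\le2V(x)\kappa(1/s)\Big(\P_x^\up(A_s\ge r/2)+\sup_w\P_w(A_{s\wedge\tau}\ge r/2)\Big)\notag\\
&\le CV(x)\kappa(1/s)e^{-cr/\Lambda(s)}.\label{eq:half}
\end{align}

We claim that for $t\ge4$, $j\in\{0,1,\dots\}$ and $r\ge0$,
\begin{equation}\label{eq:blocks}
\P_x(\tau>t,\ S_t\in[j,j+1),\ A_t\ge r)\le C\,\frac{V(x)\Vh(j+1)}{ta_t}\,e^{-cr/\Lambda(t)} .
\end{equation}
Consider first the part where $A_{t/2}\ge r/2$, and apply \eqref{eq:half} to the first half of $[0,t]$. On the last quarter we have $S_t-\inf_{[3t/4,t]}S\le j+1$, which has probability at most $2\Vh(j+1)\hat\kappa(4/t)$. Given these two pieces, the increment over the third quarter must lie in a prescribed unit interval. This has probability at most $C/a_t$. Since $\kappa(4/t)\hat\kappa(4/t)=4/t$, we obtain the required bound.

In the remaining part we have $A_t-A_{t/2}\ge r/2$. The path $\hat S_s:=j+1-S_t+S_{(t-s)-}$ has the law of the dual process started at $j+1$. On our event it satisfies $0<\hat S_s-S_{(t-s)-}\le1$. So it stays positive, and $\int_0^{t/2}g(\hat S_s/2)\,ds\ge e^{-1/2}r/2$. Apply the dual of \eqref{eq:half} to this half, \eqref{eq:harm} to the first quarter and \eqref{eq:scale} to the second quarter. This proves \eqref{eq:blocks}.

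Define
\[
B_t(x):=\E_x\Big[\frac1{\Vh(S_t+1)};\ \tau>t,\ S_t\le4A_t+2\Big].
\]
Summing \eqref{eq:blocks} over $j$ with $r=(j-2)^+/4$ gives $B_t(x)\le CV(x)\Lambda(t)/(ta_t)$ for $t\ge4$. This bound is integrable over $[4,\infty)$, because $\int_s^\infty(ta_t)^{-1}dt\le C/a_s$. Also $B_t(x)\le1/\Vh(1)$. By dominated convergence, $\int_0^\infty B_t(x)\,dt=o(V(x))$ as $x\to\infty$.

Finally, for $K\ge1$ and $w\in[0,K]$, formula \eqref{eq:Green} gives
\[
\E_w\int_0^\tau\frac{\1_{\{S_t\le2K\}}}{\Vh(S_t+1)}\,dt\ge\frac{V(w)\Vh(K)}{\Vh(2K+1)}\ge\frac{V(w)}3 .
\]
Use this at time $\sigma$ with $w=S_\sigma$ and $K=2A_\sigma+1$. As $2K\le4A_t+2$ for $t\ge\sigma$, we get
\[
V(x)\P_x^\up(\sigma<\infty)=\E_x[V(S_\sigma);\sigma<\tau]\le3\int_0^\infty B_t(x)\,dt=o(V(x)).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:nec}
Assume (A) and that $\P_x^\up(U_\infty>0)>0$ for some $x>0$. Then $\int_1^\infty g(a_t)a_t^{-1}dt<\infty$.
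\end{lemma}
\begin{proof}
Choose $\eps\in(0,1]$ such that $B:=\{U_\infty\ge\eps\}$ has positive probability under $\P_x^\up$. Put $D_t:=\eps\int_0^tg(S_s)\,ds$ and $c_0:=\log(v/\eps)$. Lemma~\ref{l:path}(iii) with $\ld=u_{t,t+1}(\infty)$, together with Lemma~\ref{l:path}(iv), shows that on $B$
\[
D_t\le c_0+\sup_{[t,t+1]}S\qquad\text{for all }t .
\]
Let $X_t:=K+S_t-D_t$ and $\sigma:=\inf\{t:X_t<0\}$. On $B\cap\{\sigma<\infty\}$, the path rises by at least $K-c_0$ during $[\sigma,\sigma+1]$. By subadditivity,
\[
V(x)\P_x^\up(B,\sigma<\infty)\le\E[V(x)+V(R);R\ge K-c_0].
\]
The right-hand side tends to zero as $K\to\infty$, since $\E V(R)<\infty$ by Lemma~\ref{l:ratio}(iii). So we can fix $K$ with $\P_x^\up(\sigma=\infty)>0$.

Let $n(t):=\E_x[V(X_t);\sigma>t]\le V(x+K)$. For $s\ge t$ we have $X_s\le X_t+S_s-S_t$. Hence \eqref{eq:harm} gives
\[
n(t)-n(2t)\ge\E_x\big[V(X_{2t}+D_{2t}-D_t)-V(X_{2t});\,\sigma>2t\big].
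\]
By Lemma~\ref{l:A}(ii) there is an $L$ such that $\{\sigma>2t,\,M_{2t}\le La_t\}$ has probability at least $c\,\kappa(1/t)$ for large $t$. On this event
\[
X_{2t}\le K+La_t,\qquad D_{2t}-D_t\ge d_t:=\min\big(a_t,\eps t\,g(La_t)\big).
\]
Lemma~\ref{l:A}(iv) with $y'=(L+2)a_t$ and Lemma~\ref{l:A}(i) now give $n(t)-n(2t)\ge c(d_t-h)/a_t$ for large $t$. Sum over $t=2^j$. Since $\sum_j1/a_{2^j}<\infty$, we obtain $\sum_jd_{2^j}/a_{2^j}<\infty$, and hence $\sum_j2^jg(La_{2^j})/a_{2^j}<\infty$. The claim follows from monotonicity and the regular variation of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} in the critical case]
Assume either (A) and the integral condition, or Spitzer's condition and $\Lg1$. Then Lemma~\ref{l:suff} applies, in the second case with $a_t=\sqrt t$. Lemma~\ref{l:path}(ii) and Lemma~\ref{l:stop} give $\underline h(x+1)\ge V(x)\P_x^\up(\sigma=\infty)$ for the stopping time of Lemma~\ref{l:suff}. So Lemma~\ref{l:sandwich} yields a positive and finite limit.

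Now assume (A) and that the integral diverges. For $t\ge n$, Lemma~\ref{l:upper} gives
\[
\P^z(Z_{t+1}>0)\le\E_{K+1}[f(U_n);\tau>t]+C\,\P_*(\tau>t+1,\,S_1\ge K).
\]
Divide by $p(t)$ and let $t$, $n$ and $K$ tend to infinity, in this order. The first term vanishes by Lemma~\ref{l:ratio}(ii) and Lemma~\ref{l:nec}. The second vanishes by Lemma~\ref{l:ratio}(iv).
\end{proof}

\subsection{The weakly subcritical regime}

Let $S$ be non-lattice and put $\Q_t:=\P_*(\cdot\,|\,\tau>t)$. Under $\Q_t$ the increments of $S$ on $[0,t]$ have the law $e^{I_t}\P/F(t)$. For $\CF_t$-measurable $\xi\ge0$ we have
\[
\Q_t[\xi]=\frac1{\tilde F(t)}\int_0^\infty e^{-(1-\theta)x}\,\Et_x[e^{-\theta S_t}\xi;\tau>t]\,dx .
\]
The next lemma corresponds to Theorem~2.7 in \cite{ABKV}.

\begin{lemma}\label{l:ends}
Fix $n>0$ and let
\[
\xi_t=\xi\big((S_s)_{s\le n},\,(S_{t-n+s}-S_{t-n})_{s\le n},\,S_{t-n}\big),
\]
where $\xi$ is bounded, measurable and continuous in its last argument. Then $\Q_t[\xi_t]$ converges as $t\to\infty$. The limit law of $(S_s)_{s\le n}$ is $c_1^{-1}\int e^{-(1-\theta)x}V(x)\Pt_x^\up\,dx$, and that of $S_t$ is $c_2^{-1}e^{-\theta y}\Vh(y)\,dy$. Moreover, for all $y_0\ge0$,
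\begin{equation}\label{eq:middle}
\lim_{n\to\infty}\limsup_{t\to\infty}\Q_t\Big(\inf_{[n,t-n]}S<y_0\Big)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Assume that $0\le\xi\le1$ and condition on the first two arguments of $\xi$. The starting point has a density, so $S_n$ is almost surely a continuity point of $V$. Apply Lemma~\ref{l:local} to the middle piece. The resulting test function of $S_{t-n}$ has at most one discontinuity. Fatou's lemma and \eqref{eq:Fweak} give
\[
\liminf_t\Q_t[\xi_t]\ge\frac1{c_1c_2}\int_0^\infty\!\!\int_0^\infty e^{-(1-\theta)x}\Vh(y)\,\Et_x\otimes\Et_y\big[V(S_n)e^{-\theta\tilde S_n}\xi(S,\tilde S-y,y);\,\tau\wedge\tilde\tau>n\big]\,dy\,dx ,
\]
where $\tilde S$ is an independent copy started at $y$. By duality,
\[
\int_0^\infty\Vh(y)\,\Et_y[\varphi(S_n);\tau>n]\,dy=\int_0^\infty\varphi(y)\,\hat\Et_y[\Vh(S_n);\tau>n]\,dy=\int_0^\infty\varphi(y)\Vh(y)\,dy .
\]
Together with \eqref{eq:harm}, this shows that the lower bound equals one for $\xi=1$. Applying the bound to $\xi$ and to $1-\xi$ proves the convergence and identifies the two limit laws.

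If the middle piece has to stay above $y_0$, the same argument gives the lower bound
\[
\frac1{c_1c_2}\int_0^\infty e^{-(1-\theta)x}\,\Et_x[V(S_n-y_0);\tau>n]\,dx\int_0^\infty e^{-\theta y}\,\hat\Et_y[\Vh(S_n-y_0);\tau>n]\,dy .
\]
By \eqref{eq:shift} this tends to one as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:sharp} in the weakly subcritical case]
We have $U_{t+1}=u_{0,t}(u_{t,t+1}(\infty))$, and the inner variable is a copy of $U_1$ independent of $\CF_t$. Put $w_K(x):=e^x\1_{(K,K+1]}(x)$. Averaging over starting points $x\in(K,K+1]$ and using Lemma~\ref{l:upper}, we get
\[
0\le\P^z(Z_{t+1}>0)-F(t)\int\P(U_1\in d\ld)\,\Q_t\big[w_K(S_0)f(u_{0,t}(\ld))\big]\le CF(t+1)\,\Q_{t+1}(S_1\ge K).
\]
The variable $S_1$ is tight by Lemma~\ref{l:ends}, and $F(t+1)/F(t)\to e^{\Phi(\theta)}$. So it suffices to study $\Q_t[w_K(S_0)f(u_{0,t}(\ld))]$ for fixed $K$ and $\ld$.

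Assume \eqref{eq:O}. By Proposition~\ref{p:occupation} and Lemma~\ref{l:OA}, this covers Theorem~\ref{thm:limit} and the convergent case of Theorem~\ref{thm:sharp}(c). Switch off the branching on $[n,t-n]$, that is, put
\[
u^{(n)}:=u_{0,n}\big(e^{S_{t-n}-S_n}u_{t-n,t}(\ld)\big).
\]
By Lemma~\ref{l:ends}, $\Q_t[w_K(S_0)f(u^{(n)})]$ converges. Equation \eqref{eq:u} and concavity give $e^{-\Delta}u^{(n)}\le u_{0,t}(\ld)\le u^{(n)}$, where
\[
\Delta:=\int_n^{t-n}\phi(u_{r,t}(\ld))\,dr\le(1\vee\ld e^{S_t})\int_n^{t-n}g(S_r)\,dr .
\]
Hence $0\le f(u^{(n)})-f(u_{0,t}(\ld))\le\Delta\wedge1$. Under $\Q_t$ the variables $S_0$ and $S_t$ are tight, and $S_r\ge S_r-I_t\ge S_r-S_0$. So \eqref{eq:middle} and \eqref{eq:Otail} imply that $\lim_n\limsup_t\Q_t[\Delta\wedge1]=0$. Thus the limit \eqref{eq:limit} exists. It is finite by Theorem~\ref{thm:order} and positive by \eqref{eq:lower}.

Now assume (A) and $\int_1^\infty g(a_t)\,dt=\infty$. On $\{u_{0,t}(\ld)\ge\eps,\,S_t\le L\}$, Lemma~\ref{l:path}(iii) bounds $\int_0^ng(S_s)\,ds$ by a constant which does not depend on $n\le t$. By Lemma~\ref{l:ends} and Lemma~\ref{l:A}(iii), the $\Q_t$-probability of this event tends to zero. As $S_t$ is tight, $u_{0,t}(\ld)\to0$ in probability. Hence $\vartheta(z)=0$.
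\end{proof}

\subsection{The intermediately subcritical regime}

Let $\theta=1$. For $\ld>0$ let $W^\ld$ be the decreasing solution of
\[
W_t^\ld=\ld\exp\Big(-\int_0^t\phi\big(W_s^\ld e^{S_s-S_0}\big)\,ds\Big).
\]
Reversing time in \eqref{eq:u} shows that $(u_{0,t}(\ld),S_t)$ and $(W_t^\ld e^{S_t},S_t)$ have the same law. With $\tilde f(u):=f(u)/u\le z$ we obtain
\begin{equation}\label{eq:W}
e^{-t\Phi(1)}\,\P^z(Z_{t+1}>0)=\int\P(U_1\in d\ld)\,\Et\big[W_t^\ld\,\tilde f(W_t^\ld e^{S_t})\big].
\end{equation}
Here $\E U_1\le v\,\E e^{M_1}\le v\,\E[e^{M_1'}]\,\E[e^{J_1}]<\infty$, because $\Phi(1)<\infty$. Moreover, the concavity of $\phi$ shows that
\begin{equation}\label{eq:Wpos}
W_\infty^\ld>0\quad\text{if and only if}\quad\int_0^\infty g(-S_s)\,ds<\infty .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:sharp} in the intermediately subcritical case]
We apply Lemmas~\ref{l:upper} and~\ref{l:ratio} to the oscillating process $X:=-S$ under $\Pt$. By \eqref{eq:Fone}, its function $F$ is $\tilde F$. The function $y(s):=e^{-a}W_s^\ld$ satisfies $y'\le-\psi(y)\1_{\{X_s\le a\}}$. As in Lemma~\ref{l:path}(iv), it follows that
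\[
W_{t+1}^\ld\le\ld\wedge ve^{\hat Q_t}\le(\ld+v)\chi(\hat Q_t),
\]
where $\hat Q_t$ is the quantile of $X$. Lemma~\ref{l:upper} gives $\Et[W_t^\ld]\le C(1+\ld)\tilde F(t)$ for $t\ge1$. So we may divide \eqref{eq:W} by $\tilde F(t)$ and pass to the limit for each $\ld$ separately.

By Lemma~\ref{l:upper} and Lemma~\ref{l:ratio}(i),(iv), the paths which leave $(-\infty,x]$ by time $t$ contribute at most $\eps(x)\tilde F(t)$ for large $t$, where $\eps(x)\to0$ as $x\to\infty$. It therefore suffices to find the limit of
\begin{equation}\label{eq:Wcond}
\hat\Et_x\big[W_t^\ld\,\tilde f(W_t^\ld e^{x-X_t})\,\big|\,\tau>t\big],
\end{equation}
where now $X=x-S$ starts at $x$ and $\tau$ refers to $X$. By Lemma~\ref{l:ratio}(ii), $X_t\to\infty$ in probability under the conditioned law. So the factor $\tilde f$ tends to $z$. Furthermore,
\[
W_n^\ld\exp\Big(-(1\vee\ld e^x)\int_n^tg(X_s)\,ds\Big)\le W_t^\ld\le W_n^\ld .
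\]
If \eqref{eq:O} holds, Lemma~\ref{l:ratio}(ii),(v) shows that \eqref{eq:Wcond} converges to $z\,\hat\Et_x^\up[W_\infty^\ld]$. Hence the limit \eqref{eq:limit} exists and is finite, and it is positive by \eqref{eq:lower}. If (A) holds and $\int_1^\infty g(a_t)\,dt=\infty$, then $W_\infty^\ld=0$ almost surely under $\hat\Pt_x^\up$, by Lemma~\ref{l:A}(iii) and \eqref{eq:Wpos}. In that case the bound $W_t^\ld\le W_n^\ld$ shows that \eqref{eq:Wcond} tends to zero.
\end{proof}

\subsection{The strongly subcritical regime}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:sharp} in the strongly subcritical case]
Formulas \eqref{eq:W} and \eqref{eq:Wpos} remain valid, and now $S_t\to-\infty$ almost surely under $\Pt$. Dominated convergence and \eqref{eq:Fone} give
\[
\vartheta(z)=z\,\frac{e^{-\Phi(1)}}{\Et[e^{-M_\infty}]}\int\P(U_1\in d\ld)\,\Et[W_\infty^\ld]<\infty .
\]
Since $S_t/t\to\Et S_1\in(-\infty,0)$, the integral in \eqref{eq:Wpos} is finite if and only if $\int_0^\infty g(y)\,dy<\infty$. This is $\Lg1$.
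\end{proof}

\subsection{The Brownian environment}

\begin{proof}[Proof of Corollary~\ref{c:BM}]
We have $\Phi(\theta)=\alpha\theta+\sigma_e^2\theta^2/2$. In the three middle regimes $\theta=-\alpha/\sigma_e^2$, and (A) holds with $a_t=\sqrt t$. The reflection principle, \eqref{eq:Fweak} and \eqref{eq:Fone} show that $F(t)\sim c\,r(t)$ in every row of the table. So the first claim follows from Theorem~\ref{thm:sharp}.

Let $\alpha=0$. If $\Lg1$ fails, the inner integral in \eqref{eq:explicit} is infinite and both the limit and \eqref{eq:explicit} vanish. Assume $\Lg1$ and normalize $V(x)=x$. Then $p(t)\sim\sqrt2/(\sigma_e\sqrt{\pi t})$. By \eqref{eq:u}, the process $Y$ in \eqref{eq:Markov} solves
\[
dY_t=\sigma_e\,dW_t^{(e)}-g(Y_t)\,dt ,
\]
and $\{U_t>e^{-y}\}$ is the event that it has not exploded to $-\infty$ by time $t$. By Lemma~\ref{l:sandwich}, $h(Y_t)\1_{\{U_t>e^{-y}\}}$ is a martingale. Stopping at the exit from a bounded interval shows that $h$ is an affine function of the scale function of $Y$. From \eqref{eq:hbar} and the assumption of Lemma~\ref{l:sandwich}, verified above, we know that $h(-\infty)=0$ and $h(y)/y\to1$. Therefore
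\[
h'(y)=\exp\Big(-\frac2{\sigma_e^2}\int_y^\infty g(w)\,dw\Big).
\]
Integrating by parts in Lemma~\ref{l:sandwich} gives \eqref{eq:explicit}.
\end{proof}

\end{document}
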